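\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\title{A short proof of the sharp bound on the hot spots ratio}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hot spots ratio compares the maximum of a first nontrivial Neumann eigenfunction with its maximum on the boundary. De Dios Pont, Hsu and Taylor found the supremum of this ratio over Lipschitz domains in $\RR^d$, $d\ge2$, and showed that it is not attained and that near-extremal domains are quantitatively close to a ball. We give a shorter and more elementary proof of their theorem. The lower bound comes from one radial trial function on an explicit domain, together with a Poincar\'e inequality that forces this function to be close to the first eigenfunction. No homogenized operator is needed. The upper bound comes from a single application of Talenti's inequality. The sharp bound in measure and the limit $\sqrt e$ as $d\to\infty$ also follow.
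\end{abstract}

\section{Introduction}

Rauch's \emph{hot spots} conjecture predicts that the warmest point of an insulated body drifts to the boundary as time passes. In spectral terms, a first nontrivial Neumann eigenfunction should take its maximum on the boundary. This is true for triangles~\cite{JM} and, according to a recent preprint~\cite{OAI}, for smooth simply connected planar domains. It is false for some planar domains with holes~\cite{BW}, some convex sets of high dimension~\cite{dD}, and some starlike sets in $\RR^3$~\cite{AB}.

Steinerberger~\cite{St} showed that the conjecture can fail only by a bounded factor, and Mariano, Panzo and Wang~\cite{MPW} improved his bound. The optimal factor was determined by de Dios Pont, Hsu and Taylor~\cite{DHT}. The purpose of this paper is to simplify their proof, which is the only one we know of.

Throughout, $d\ge2$, and a \emph{domain} is a bounded, connected, open subset of $\RR^d$ with Lipschitz boundary. Neumann eigenfunctions of a domain are continuous on its closure~\cite[Proposition~3.6]{Ni}.

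\begin{definition}[\cite{St,MPW}]
The constant $S_d$ is the supremum of the \emph{hot spots ratio}
\[
H(\Omega,\psi):=\frac{\max_{\overline\Omega}\psi}{\max_{\partial\Omega}\psi}
\]
over all domains $\Omega\subset\RR^d$ and all first nontrivial Neumann eigenfunctions $\psi$ of $\Omega$ (\emph{first eigenfunctions}, for short). The denominator is positive by Proposition~\ref{prop:upper}.
\end{definition}

\begin{definition}[Notation]\leavevmode
\begin{enumerate}
\item The Neumann eigenvalues of $\Omega$ are $0=\mu^{(0)}_\Omega<\mu^{(1)}_\Omega\le\mu^{(2)}_\Omega\le\cdots$, and $\mu_\Omega:=\mu^{(1)}_\Omega$.
\item $B_r$ is the open ball of radius $r$ about the origin. We set $B:=B_1$, $\Sp:=\partial B$ and $k:=\sqrt{\mu_B}$.
\item $\|\cdot\|_U$ is the norm of $L^2(U)$, taken with surface measure if $U\subset\Sp$. A radial function is identified with its profile in $r=|x|$.
\end{enumerate}
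\end{definition}

The regular radial solutions of $-\Delta u=\kappa^2u$ are the multiples of $j(\kappa r)$, where
\begin{equation}\label{eq:series}
j(s):=\Gamma(\tfrac d2)\,(\tfrac s2)^{1-\frac d2}J_{\frac d2-1}(s)
=\sum_{m\ge0}\frac{(-s^2/2)^m}{m!\;d(d+2)\cdots(d+2m-2)}
\end{equation}
solves $j''+\frac{d-1}{s}j'+j=0$. It is classical that the first eigenspace of $B$ is spanned by the functions $j'(kr)x_i/r$, and that $k$ is the first positive zero of $j''$ (see~\cite{We}). Since $j'(0)=0$ and $j''(0)=-1/d$, we have $j'<0$ on $(0,k]$, and the equation gives $j(k)=-(d-1)j'(k)/k>0$. Thus $j$ is positive and strictly decreasing on $[0,k]$, with $j(0)=1$.

\begin{definition}
For $0\le r\le1$, let $\eta_d(r):=j(kr)/j(k)$. This is the solution of $-\Delta\eta_d=\mu_B\eta_d$ in $B$ with boundary value $1$.
\end{definition}

\begin{theorem}[\cite{DHT}]\label{thm:main}
For every $d\ge2$,
\[
S_d=\|\eta_d\|_{L^\infty(B)}=\eta_d(0),
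\]
and no domain attains this value. Moreover, if $|\Omega|=|B|$, $\psi$ is a first eigenfunction of $\Omega$ and $\epsilon>0$, then
\[
S_d-H(\Omega,\psi)<\epsilon^2\quad\Longrightarrow\quad\mathcal A(\Omega)\le C_d\,\epsilon,
\]
where $\mathcal A(\Omega):=\min_{x\in\RR^d}|(x+B)\,\triangle\,\Omega|$ is the Fraenkel asymmetry.
\end{theorem}

The same proof gives the version of this result in measure, and with it the behavior in high dimensions.

\begin{definition}
For $\alpha\ge1$, let $V_d(\alpha)$ be the supremum of $|\{\psi\ge\alpha\max_{\partial\Omega}\psi\}|/|\Omega|$ over all domains $\Omega\subset\RR^d$ and their first eigenfunctions $\psi$.
\end{definition}

\begin{theorem}[\cite{DHT}]\label{thm:measure}
For $0\le r\le1$ we have $V_d(\eta_d(r))=r^d$.
\end{theorem}

\begin{corollary}[\cite{DHT}]\label{cor:limit}
As $d\to\infty$, $S_d$ tends to $\sqrt e$, and $V_d(\alpha)$ decays exponentially for each $\alpha>1$.
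\end{corollary}

Most of the work in~\cite{DHT} goes into the inequality $S_d\ge\eta_d(0)$. The examples there consist of a ball joined to a thin shell through a \emph{Neumann sieve}, a wall pierced by many narrow channels. Their spectrum is first shown to converge to that of a transmission problem. This uses a random sieve, a pair of transplantation operators, and product and interpolation estimates in fractional Sobolev spaces. The transmission problem is then decomposed into spherical harmonics and analyzed through a second singular limit.

We keep this type of domain and remove both steps. If the channels are exactly conical, the Rayleigh quotient of a radial function depends only on their total solid angle. The best radial trial function $w$ therefore stays fixed as the sieve is refined, and one integration by parts shows that it nearly solves the Neumann problem. To conclude that $w$ is close to the \emph{first} eigenfunction, we only need a lower bound for $\mu^{(2)}_\Omega$, and this comes from the Cauchy--Schwarz inequality along rays. The sieve need only equidistribute weakly, with no rate, so bands of latitude suffice.

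For the upper bound, we symmetrize the eigenfunction itself on the set where it exceeds its boundary maximum. This replaces the auxiliary Helmholtz problem, the fixed point iteration and the differentiation in the eigenvalue used in~\cite{DHT}. It also gives a strict inequality directly.

\begin{remark}[Sources of the ideas]
From~\cite{DHT} we take the combination of Talenti's inequality with the quantitative Szeg\H o--Weinberger inequality, the thin shell attached by radial channels and tuned to just below $\mu_B$, and the quadratic barrier of Section~\ref{sec:barrier}. The picture of a hub, spokes and a tire is due to Burdzy and Werner~\cite{BW}, and sieves were suggested by Jerison and Nadirashvili~\cite{JN}. Atar and Burdzy~\cite{AB} use an explicit periodic set of directions and a weighted radial problem similar to ours, within a full homogenization argument that does not aim at the sharp constant. Comparing a rearranged eigenfunction with a Bessel function goes back to Chiti~\cite{Ch}. Section~\ref{sec:quasi} is the standard argument for approximate eigenfunctions, as in~\cite{VL}.
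\end{remark}

\paragraph{Organization of the paper:} Section~\ref{sec:upper} proves the upper bounds, non-attainment and stability. Section~\ref{sec:lower} defines the domains and reduces the lower bounds to one proposition. Section~\ref{sec:radial} constructs the trial function, and Section~\ref{sec:sieve} compares it with the first eigenfunction. Corollary~\ref{cor:limit} is proved in Section~\ref{sec:asymptotics}.

\section{The upper bound}\label{sec:upper}

We use two published inequalities, both of which are also inputs in~\cite{DHT}. For a function $f\ge0$ on a set of measure $|B_R|$, we write $f^\sharp$ for its symmetric decreasing rearrangement on $B_R$.

\begin{theorem}[Talenti~\cite{Ta}]\label{thm:talenti}
Let $D\subset\RR^d$ be bounded and open with $|D|=|B_R|$, and let $0\le f\in L^2(D)$. If $v\in H^1_0(D)$ and $\tilde v\in H_0^1(B_R)$ solve $-\Delta v=f$ and $-\Delta\tilde v=f^\sharp$, then $v^\sharp\le\tilde v$.
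\end{theorem}

\begin{theorem}[{Szeg\H o--Weinberger~\cite{We}; Brasco--Pratelli~\cite[Theorem~4.1]{BP}}]\label{thm:sw}
Every domain with $|\Omega|=|B|$ satisfies $\mu_\Omega\le k^2$. More precisely, $k^2-\mu_\Omega\ge c_d\,\mathcal A(\Omega)^2$ for a constant $c_d>0$.
\end{theorem}

\begin{proposition}\label{prop:upper}
Let $|\Omega|=|B|$, let $\psi$ be a first eigenfunction, and put $M:=\max_{\partial\Omega}\psi$. Then $M>0$, and $D:=\{x\in\Omega:\psi(x)>M\}$ has measure $|B_R|$ for some $R\in[0,1)$. For every $\kappa\in[\sqrt{\mu_\Omega},k]$,
\[
(\psi|_D)^\sharp(r)\le M\,\frac{j(\kappa r)}{j(\kappa R)}\qquad(0\le r<R).
\]
\end{proposition}

\begin{proof}
Until we know that $M>0$, we work with $t:=\max(M,0)$ and $D:=\{\psi>t\}$. Since $\psi$ changes sign, $R<1$. If $D$ is empty, then $t\ge\max\psi>0$, so $M=t>0$ and we are done.

Otherwise, $\psi-t$ lies in $H^1(D)\cap C(\overline D)$ and vanishes on $\partial D$, so it lies in $H^1_0(D)$. It solves $-\Delta(\psi-t)=\mu_\Omega\psi\ge0$ in $D$. Let $u:=(\psi|_D)^\sharp$, and let $z$ be the radial $C^1$ solution of $-\Delta z=\mu_\Omega u$ in $B_R$ with $z(R)=t$. Theorem~\ref{thm:talenti} gives $0<u\le z$. The function $y(r):=j(\kappa r)$ is positive on $[0,1]$, and almost everywhere
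\[
\bigl(r^{d-1}(z'y-zy')\bigr)'=r^{d-1}y\,(\kappa^2z-\mu_\Omega u)\ge0 .
\]
The function being differentiated is Lipschitz and vanishes at $r=0$, so $z/y$ is nondecreasing. Hence $0<u(r)\le z(r)\le t\,y(r)/y(R)$. In particular $t>0$, so $t=M$.
\end{proof}

\begin{proof}[Proof of the upper bounds, non-attainment and stability]
By scaling, assume that $|\Omega|=|B|$. Taking $\kappa=\sqrt{\mu_\Omega}$ and $r=0$ gives
\begin{equation}\label{eq:chain}
H(\Omega,\psi)\le\frac1{j(R\sqrt{\mu_\Omega})}<\frac1{j(\sqrt{\mu_\Omega})}\le\frac1{j(k)}=\eta_d(0).
\end{equation}
This also holds if $R=0$, when the ratio is $1$. So $S_d\le\eta_d(0)$, and no domain has ratio $\eta_d(0)$.

On $(0,k]$ we have $0<j\le1$ and $-j'(s)\ge2cs$ for some $c=c(d)>0$. By \eqref{eq:chain} and Theorem~\ref{thm:sw},
\[
\eta_d(0)-H(\Omega,\psi)\ge j(\sqrt{\mu_\Omega})-j(k)\ge c\,(k^2-\mu_\Omega)\ge c\,c_d\,\mathcal A(\Omega)^2 .
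\]
Once we know that $S_d=\eta_d(0)$, this is the stability statement.

Finally, $\kappa=k$ gives $(\psi|_D)^\sharp\le M\eta_d$. For $r<1$ the set $\{\psi\ge M\eta_d(r)\}$ lies in $D$, so its measure is at most $|B_r|$. Thus $V_d(\eta_d(r))\le r^d$, a bound that is trivial for $r=1$.
\end{proof}

\section{The lower bound construction}\label{sec:lower}

Our domains depend on a thickness $h>0$ and an integer $n$. In Sections~\ref{sec:lower}--\ref{sec:sieve}, $h$ is small in terms of $d$, and $n$ is large in terms of $d$ and $h$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $d$. Put
\[
a:=1+h,\qquad b:=1+2h,\qquad\beta:=k^2-h^{1/4},\qquad p:=\beta h^2 .
\]

Let $\tau(\theta):=|\{\omega\in\Sp:\omega_1\le\theta_1\}|/|\Sp|$. This is a latitude on $\Sp$, parametrized so as to be uniformly distributed in $[0,1]$. The set
\[
\Sigma_n:=\{\theta\in\Sp:\operatorname{dist}(n\tau(\theta),\mathbb Z)<p/2\}
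\]
consists of two polar caps and $n-1$ bands, and $|\Sigma_n|=p|\Sp|$ for every $n$.

\begin{definition}[Sieve domain]
Let $\Omega_n:=B\cup N_n\cup A$, where the \emph{channels} and the \emph{shell} are
\[
N_n:=\{r\theta:1\le r\le a,\ \theta\in\Sigma_n\},\qquad A:=\{a<|x|<b\}.
\]
\end{definition}

Thus $\Omega_n$ is $B_b$ with $n$ disjoint compact rings removed. Each ring is obtained by revolving about the $x_1$-axis a rectangle in planar polar coordinates that does not meet this axis. (For $d=2$, a ring is such a rectangle together with its mirror image.) So $\Omega_n$ is open, connected and Lipschitz.

The parameters have a simple meaning. Per unit area of $\Sp$, the channels have conductance about $p/h$ and the shell has mass about $h$, which produces an eigenvalue near $p/h^2=\beta$. The margin $h^{1/4}$ between $\beta$ and $k^2$ will absorb errors of size $O(\sqrt h)$.

\begin{proposition}\label{prop:lower}
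For each small $h$ there are a number $\nu\in(k^2-2h^{1/4},k^2)$ and first eigenfunctions $\psi_n$ of $\Omega_n$ such that, as $n\to\infty$:
\begin{enumerate}
\item $\psi_n(x)\to j(\sqrt\nu\,|x|)/j(\sqrt\nu)$ locally uniformly in $B$;
\item $\limsup\max_{\partial\Omega_n}\psi_n\le1+Ch$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:measure}, given Proposition~\ref{prop:lower}]
Only the lower bounds remain. Evaluating $\psi_n$ at the origin gives $S_d\ge\bigl((1+Ch)\,j(\sqrt\nu)\bigr)^{-1}$, which tends to $\eta_d(0)$ as $h\to0$.

Next let $0<s<r\le1$. For small $h$ we have $j(\sqrt\nu s)/j(\sqrt\nu)>(1+Ch)\eta_d(r)$. For large $n$, the set $\{\psi_n\ge\eta_d(r)\max_{\partial\Omega_n}\psi_n\}$ then contains $B_s$, so $V_d(\eta_d(r))\ge(s/b)^d$. Let $h\to0$ and then $s\to r$.
\end{proof}

\section{The radial problem}\label{sec:radial}

Let $\rho(r):=pr^{d-1}$ on $[1,a]$, and $\rho(r):=r^{d-1}$ on the rest of $[0,b]$. A radial function satisfies $\int_{\Omega_n}f=|\Sp|\int_0^bf\rho\,dr$ for every $n$. Restricting the Rayleigh quotient of $\Omega_n$ to radial functions therefore gives
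\begin{equation}\label{eq:nu}
\mu_{\Omega_n}\le\nu:=\min\left\{\frac{\int_0^b(f')^2\rho\,dr}{\int_0^bf^2\rho\,dr}\;:\;0\ne f\in H^1(B_b)\text{ radial},\ \int_0^bf\rho\,dr=0\right\}.
\end{equation}
The minimum exists by Rellich's theorem, since $pr^{d-1}\le\rho\le r^{d-1}$. The Euler--Lagrange equation for a minimizer $w$, in integrated form, is
\begin{equation}\label{eq:flux}
\rho(r)w'(r)=F(r):=-\nu\int_0^rw\rho\,ds .
\end{equation}
The flux $F$ is continuous and $F(b)=0$. On each of $B$, $N_n$ and $A$ we have $-\Delta w=\nu w$. In particular, $w$ is a multiple of $j(\sqrt\nu r)$ in $B$, and it is Lipschitz on $[0,b]$.

\begin{lemma}\label{lem:radial}
We have $\nu\le\beta+Ch<k^2$. There is a nonincreasing minimizer $w$ with $w(r)=j(\sqrt\nu r)/j(\sqrt\nu)$ for $r\le1$.
\end{lemma}

\begin{proof}
Let $f$ be the continuous function that is $0$ on $[0,1]$, linear on $[1,a]$, and $1$ on $[a,b]$. Then $\int(f')^2\rho=\beta h+O(h^2)$, while $\int f\rho$ and $\int f^2\rho$ are both $h+O(h^2)$. Subtracting the mean changes $\int f^2\rho$ by $O(h^2)$, so $\nu\le\beta+Ch$.

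Given a minimizer $w$, the nonincreasing function $\tilde w(r):=\int_r^b|w'|$ has the same energy. Its variance with respect to $\rho\,dr$ is at least that of $w$, because $|\tilde w(r)-\tilde w(s)|\ge|w(r)-w(s)|$ for all $r,s$. So $\tilde w$ minus its mean is again a minimizer. It is positive at the origin, and $j(\sqrt\nu)>0$, so a positive multiple of it has the stated form.
\end{proof}

We fix this $w$, which does not depend on $n$. Its failure to be a Neumann eigenfunction of $\Omega_n$ can be computed exactly. For $f,\phi\in H^1(\Omega_n)$, write $f_r(\theta):=f(r\theta)$ in the sense of traces, and set
\[
Q(\phi,f):=\int_{\Omega_n}(\nabla\phi\cdot\nabla f-\nu\phi f),\qquad g_n:=p^{-1}\mathbf 1_{\Sigma_n}-1 .
\]

\begin{lemma}\label{lem:residual}
For every $f\in H^1(\Omega_n)$,
\[
Q(w,f)=F(a)\int_\Sp g_nf_a-F(1)\int_\Sp g_nf_1 .
\]
\end{lemma}

\begin{proof}
Integrate by parts along rays and use \eqref{eq:flux}. The contributions of $B$, $N_n$ and $A$ are, respectively,
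\[
F(1)\int_\Sp f_1,\qquad\frac{F(a)}p\int_{\Sigma_n}f_a-\frac{F(1)}p\int_{\Sigma_n}f_1,\qquad-F(a)\int_\Sp f_a.\qedhere
\]
\end{proof}

\section{The Neumann sieve problem}\label{sec:sieve}

The fineness of the sieve enters only through the next lemma.

\begin{lemma}[Equidistribution]\label{lem:equi}
For fixed $h$ there are numbers $\epsilon_n\to0$ such that, whenever $\|f\|_{H^1(\Omega_n)}\le1$ and $r\in\{1,a\}$,
\[
\Bigl|\int_\Sp g_nf_r\Bigr|\le\epsilon_n,\qquad
\Bigl|p^{-1}\|f_r\|^2_{\Sigma_n}-\|f_r\|_\Sp^2\Bigr|=\Bigl|\int_\Sp g_nf_r^2\Bigr|\le\epsilon_n .
\]
\end{lemma}

\begin{proof}
We have $g_n=G(n\tau)$, where $G$ is bounded, $1$-periodic and of mean zero. If $\phi\in L^1(\Sp)$, the push-forward of $\phi\,d\theta$ under $\tau$ has a density in $L^1(0,1)$, so $\int g_n\phi\to0$ by the Riemann--Lebesgue lemma for periodic functions. Since $|g_n|\le1/p$, the convergence is uniform on compact subsets of $L^1(\Sp)$.

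The sets $B$ and $A$ do not depend on $n$, and the trace maps from $H^1(B)$ and $H^1(A)$ to $L^2(\Sp)$ are compact. Hence all the functions $f_r$ and $f_r^2$ in question lie in one compact subset of $L^1(\Sp)$.
\end{proof}

\subsection{Estimating the eigenvalues of \texorpdfstring{$\Omega_n$}{the sieve domain}}

\begin{proposition}\label{prop:gap}
For large $n$, we have $\mu^{(1)}_{\Omega_n}\ge\beta-C\sqrt h$ and $\mu^{(2)}_{\Omega_n}\ge k^2-C\sqrt h$.
\end{proposition}

\begin{proof}
Take $n$ so large that $\epsilon_n\le1$, and let $\|f\|_{\Omega_n}^2+\|\nabla f\|_{\Omega_n}^2=1$. We follow $f$ outward from the ball. The trace inequality in $B$ and Lemma~\ref{lem:equi} give $\|f_1\|_{\Sigma_n}\le C\sqrt p\le Ch$. By Cauchy--Schwarz along the rays of $N_n$,
\[
\|f_r\|_{\Sigma_n}\le\sqrt h\,\|\nabla f\|_{N_n}+Ch\qquad(1\le r\le a).
\]
Now use Cauchy--Schwarz along the rays of $A$, Lemma~\ref{lem:equi} at radius $a$, and $p=\beta h^2$:
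\[
\|f_r\|_\Sp\le\|f_a\|_\Sp+\sqrt h\le\frac{\|f_a\|_{\Sigma_n}}{\sqrt p}+2\le\frac{\|\nabla f\|_{N_n}}{\sqrt{\beta h}}+C\qquad(a\le r\le b).
\]
Square these two bounds and integrate them against $r^{d-1}dr$. Both intervals have length $h$, and $r^{d-1}\le1+Ch$, so
\begin{equation}\label{eq:mass}
\|f\|^2_{N_n}\le Ch^2,\qquad\beta\|f\|_A^2\le\|\nabla f\|^2_{N_n}+C\sqrt h .
\end{equation}

Suppose that $\int_Bf=0$. Then $k^2\|f\|_B^2\le\|\nabla f\|_B^2$, and together with \eqref{eq:mass} this gives
\[
\beta\|f\|_{\Omega_n}^2\le\|\nabla f\|_{\Omega_n}^2+C\sqrt h .
\]

Suppose that also $\int_Af=0$. Polar coordinates identify $A$ with the cylinder $(a,b)\times\Sp$, changing mass and energy by factors $1+O(h)$. The first nonzero Neumann eigenvalue of this cylinder is $\min(\pi^2/h^2,d-1)\ge1$. Hence $\frac12\|f\|_A^2\le\|\nabla f\|_A^2$. Adding this inequality as well, and using $\beta+\frac12\ge k^2$, we get
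\[
k^2\|f\|_{\Omega_n}^2\le\|\nabla f\|_{\Omega_n}^2+C\sqrt h .
\]

In view of the normalization of $f$, the Rayleigh quotient is at least $\beta-C\sqrt h$ on a subspace of codimension one, and at least $k^2-C\sqrt h$ on a subspace of codimension two. The max--min principle concludes the proof.
\end{proof}

Combining this with \eqref{eq:nu} and Lemma~\ref{lem:radial}, and recalling that $\beta=k^2-h^{1/4}$, we obtain
\begin{equation}\label{eq:gap}
k^2-2h^{1/4}<\mu^{(1)}_{\Omega_n}\le\nu<k^2,\qquad\mu^{(2)}_{\Omega_n}\ge\nu+\tfrac12h^{1/4}.
\end{equation}

\subsection{Estimating the first eigenfunction away from the sieve}\label{sec:quasi}

Let $\psi_n$ be the $L^2(\Omega_n)$-orthogonal projection of $w$ onto the eigenspace of $\mu^{(1)}_{\Omega_n}$.

\begin{lemma}\label{lem:conv}
As $n\to\infty$, $\psi_n\to w$ uniformly on compact subsets of $B\cup\{a<|x|\le b\}$. In particular, $\psi_n\neq0$ for large $n$.
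\end{lemma}

\begin{proof}
The remainder $\zeta_n:=w-\psi_n$ is orthogonal to the constants and to the first eigenspace. Hence $Q(\psi_n,\zeta_n)=0$ and $\|\nabla\zeta_n\|_{\Omega_n}^2\ge\mu^{(2)}_{\Omega_n}\|\zeta_n\|_{\Omega_n}^2$. By \eqref{eq:gap} and Lemmas~\ref{lem:residual} and~\ref{lem:equi}, there is $c_h>0$, independent of $n$, such that
\[
c_h\|\zeta_n\|^2_{H^1(\Omega_n)}\le Q(\zeta_n,\zeta_n)=Q(w,\zeta_n)\le\bigl(|F(1)|+|F(a)|\bigr)\,\epsilon_n\|\zeta_n\|_{H^1(\Omega_n)} .
\]
So $\psi_n\to w$ in $L^2(B\cup A)$.

On the fixed set $B\cup A$, the functions $\psi_n$ solve $-\Delta\psi_n=\mu_{\Omega_n}\psi_n$ with $\mu_{\Omega_n}\le k^2$, and they satisfy the Neumann condition on the sphere $|x|=b$. Standard interior and boundary estimates bound them in $C^1$ on compact subsets of $B\cup\{a<|x|\le b\}$. The convergence is therefore uniform on these subsets.
\end{proof}

\subsection{Estimating the first eigenfunction near the sieve}\label{sec:barrier}

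Let $Z_n:=\Omega_n\cap\{1-h<|x|<1+\frac32h\}$ and $m_n:=\max_{\overline{Z_n}}\psi_n$. Let $\Gamma\subset B\cup A$ be the union of the spheres $|x|=1-h$ and $|x|=1+\frac32h$.

\begin{lemma}\label{lem:barrier}
We have $\limsup_{n\to\infty}m_n\le1+Ch$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:radial} and~\ref{lem:conv}, $\max_\Gamma\psi_n\to w(1-h)\in[1,1+Ch]$. In particular $m_n>0$ for large $n$.

In $Z_n$, the function $q:=(r-1)^2$ satisfies $0\le q\le4h^2$ and $\Delta q=2+2(d-1)(r-1)/r\ge1$. Its outward normal derivative $\partial_{\mathbf n}q$ on $\partial\Omega_n\cap\overline{Z_n}$ is $0$ on the faces $r=1$, $0$ on the conical walls, and $-2h$ on the faces $r=a$.

We apply the maximum principle, in weak form, to $v:=\psi_n+k^2m_nq$. Let $\phi:=(v-\max_\Gamma v)_+$ in $Z_n$, and $\phi:=0$ on the rest of $\Omega_n$. Then $\phi\in H^1(\Omega_n)$, and
\[
\int_{\Omega_n}|\nabla\phi|^2=\int_{Z_n}\nabla v\cdot\nabla\phi
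=\int_{Z_n}(\mu_{\Omega_n}\psi_n-k^2m_n\Delta q)\,\phi+k^2m_n\int_{\partial\Omega_n\cap\overline{Z_n}}\phi\,\partial_{\mathbf n}q\le0 .
\]
Since $\Omega_n$ is connected, $\phi=0$. Hence $m_n\le\max_\Gamma v\le\max_\Gamma\psi_n+4k^2h^2m_n$, and the last term can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The bounds on $\nu$ are in \eqref{eq:gap}, and the first statement follows from Lemmas~\ref{lem:radial} and~\ref{lem:conv}. Every point of $\partial\Omega_n$ lies either in $\overline{Z_n}$, where Lemma~\ref{lem:barrier} applies, or on the sphere $|x|=b$, where $\psi_n$ converges uniformly to $w(b)\le w(1)=1$. This gives the second statement.
\end{proof}

\section{Asymptotics as \texorpdfstring{$d\to\infty$}{d tends to infinity}}\label{sec:asymptotics}

\begin{proof}[Proof of Corollary~\ref{cor:limit}]
The trial function $x_1$ on $B$ gives $k^2\le d+2$. Keeping only the angular part of the energy of the eigenfunction $j'(kr)x_1/r$ gives $k^2\ge d-1$. So for $0\le r\le1$, the $m$-th term of the series \eqref{eq:series} for $j(kr)$ is at most $1/m!$ in absolute value, and it tends uniformly to $(-r^2/2)^m/m!$ as $d\to\infty$. It follows that $\eta_d(r)\to e^{(1-r^2)/2}$ uniformly on $[0,1]$, and in particular $S_d=\eta_d(0)\to\sqrt e$.

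Given $\alpha>1$, choose $r\in(0,1)$ with $e^{(1-r^2)/2}<\alpha$. For large $d$ we then have $V_d(\alpha)\le V_d(\eta_d(r))=r^d$.
\end{proof}

\end{document}
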